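\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheoremstyle{scit}{\medskipamount}{\medskipamount}{\itshape}{}{\scshape}{}{1em}{}
\newtheoremstyle{scrm}{\medskipamount}{\medskipamount}{\normalfont}{}{\scshape}{}{1em}{}
\theoremstyle{scit}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{scrm}
\newtheorem{remark}{Remark}
\renewcommand{\proofname}{\normalfont\scshape Proof}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\scshape #1:}\ \ }

\newcommand{\RR}{\mathbb R}
\newcommand{\vp}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\bphi}{\overline\varphi}
\newcommand{\bmu}{\overline\mu}
\newcommand{\bs}{\overline\sigma}
\newcommand{\bu}{\overline u}
\newcommand{\by}{\overline y}
\newcommand{\dn}{\partial_{\bf n}}
\newcommand{\dx}{\,{\rm d}x}
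\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\uad}{\mathcal U_{\rm ad}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title{\bf Distributed control of a diffuse interface tumor model:\\
a short proof of differentiability and optimality conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-8mm}
\noindent{\bf Abstract.}
Colli, Gilardi, Rocca and Sprekels proved Fr\'echet differentiability of the
control-to-state operator, and deduced necessary optimality conditions, for a
Cahn--Hilliard model of tumor growth with a control in the nutrient equation.
We give a short proof of these results that includes the well-posedness of the
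state system. After elimination of the chemical potential, the system is a
semilinear parabolic equation with a $C^1$ nonlinearity. The set of data for
which it is solvable is open by the inverse function theorem and closed by an
a priori bound. The first argument also gives differentiability, and the second
also gives an optimal control. Stability estimates, remainder estimates and
approximating problems are not needed. The operator turns out to be of class
$C^1$, in a stronger norm and under weaker hypotheses.

\medskip
\noindent{\bf AMS (MOS) subject classification:} 35K58, 49J20, 49K20, 92C50.

\section{Introduction}

Fix a time $T>0$ and a bounded domain $\Omega\subset\RR^3$ with smooth boundary.
We write $\dn$ for the outer normal derivative and set $Q:=\Omega\times(0,T)$,
$\Sigma:=\partial\Omega\times(0,T)$. This note concerns the following problem.

\medskip
\noindent{\bf (CP)}\quad Find a minimizer of
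\begin{equation}\label{cost}
\cJ(\vp,u):=\frac{\beta_Q}2\|\vp-\vp_Q\|_{L^2(Q)}^2
+\frac{\beta_\Omega}2\|\vp(T)-\vp_\Omega\|_{L^2(\Omega)}^2
+\frac{\beta_u}2\|u\|_{L^2(Q)}^2,
\end{equation}
where $u$ ranges over
\begin{equation}\label{uad}
\uad:=\{u\in L^\infty(Q):\ u_{\min}\le u\le u_{\max}\ \text{a.e. in }Q\}
\end{equation}
and $\vp$ is determined from $u$ by the state system
\begin{align}
\label{ss1}&\vp_t-\Delta\mu=P(\vp)(\s-\mu)\quad\text{in }Q,\\
\label{ss2}&\mu=-\Delta\vp+F'(\vp)\quad\text{in }Q,\\
\label{ss3}&\s_t-\Delta\s=-P(\vp)(\s-\mu)+u\quad\text{in }Q,\\
\label{ss4}&\dn\vp=\dn\mu=\dn\s=0\quad\text{on }\Sigma,\\
\label{ss5}&\vp(0)=\vp_0,\quad\s(0)=\s_0\quad\text{in }\Omega.
\end{align}
The model goes back to \cite{HZO}. Its unknowns are the tumor fraction $\vp$,
the chemical potential $\mu$ and the nutrient $\s$. The function $F$ is a
double-well potential, $P\ge0$ is a proliferation rate, and $u$ describes a
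treatment.

Problem {\bf(CP)} was posed and analyzed by Colli, Gilardi, Rocca and Sprekels
\cite{CGRS}. Their main results are the Fr\'echet differentiability of
$\cS:u\mapsto(\vp,\mu,\s)$ (Theorem~3.2 there) and the resulting variational
inequality for optimal controls (Theorem~4.3). Their proof starts from the
well-posedness theory of Frigeri, Grasselli and Rocca \cite{FGR}, which rests on
a double approximation and a bootstrap argument. It then requires a chain of
stability estimates, a Galerkin scheme for the linearized system, a chain of
estimates for the Taylor remainder, and another Galerkin scheme for the adjoint
system.

The differentiability theorem is quoted from \cite{CGRS} in the later study
\cite{CRW} of the same system, and direct remainder estimates are also used in
recent work on related models \cite{CCR,CRS}. For a variant with chemotaxis,
\cite{ABCFR} obtains strong solutions with data in $H^2\times H^1$ and studies
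differentiability with respect to the initial data. Closest in method to the
present note are the papers of Sprekels and Tr\"oltzsch \cite{ST} and of Colli,
Signori and Sprekels \cite{CSS}, which use the implicit function theorem. They
treat relaxed systems, with additional terms $\alpha\mu_t$ in \eqref{ss1} and
$\beta\vp_t$ in \eqref{ss2}, where $\alpha,\beta>0$. They also need a separate
well-posedness theory and a Galerkin analysis of the linearized system.

Our proof rests on a choice of phase space. The whole nonlinearity, including
$\Delta F'(\vp)$ and $P(\vp)\mu$, is a $C^1$ map from $H^2\times L^2$ into
$L^2\times L^2$, and so it is a lower-order perturbation of
${\rm diag}(\Delta^2,-\Delta)$. Three arguments then suffice, and each is used
twice.
\begin{enumerate}
\item[(i)] Lions' theorem, applied to one bilinear form and to its transpose,
solves the linearized system and the adjoint system.
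\item[(ii)] The inverse function theorem shows that the solvable data form an
open set, and that $\cS$ is of class $C^1$.
\item[(iii)] An a priori bound shows that the solvable data form a closed set,
and that an optimal control exists.
\end{enumerate}
The only nonlinear estimates are the three short ones in Lemma~\ref{bound}.
No result of \cite{CGRS} or \cite{FGR} is used.

The simplification lies in this arrangement; the individual devices are known.
Kuksin \cite{Ku} viewed nonlinear parabolic problems as diffeomorphisms between
function spaces, and the openness of the set of controls with a global solution
is used, for example, in \cite{MMR}. The energy identity below is that of
\cite{HZO,FGR}. The $L^4(0,T;H^2(\Omega))$ bound that follows it is familiar in
Cahn--Hilliard theory (see, e.g., \cite{GGW}), as is differentiating
\eqref{ss2} in time. In \cite{FGR} the latter is used to estimate $\nabla\mu$;
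for us the $L^2$ norm of $\mu$ is enough.

\paragraph{Plan of the paper.}
Section~2 contains the hypotheses, the semilinear formulation and the a priori
bound. Well-posedness and differentiability are proved together in Section~3.
Optimal controls, the adjoint system and the optimality conditions are treated
in Section~4.

\medskip
We work with the spaces
\[
H:=L^2(\Omega),\quad V:=H^1(\Omega),\quad
W:=\{v\in H^2(\Omega):\dn v=0\},\quad D:=\{v\in W:\Delta v\in W\}.
\]
The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $H$, and $\|\cdot\|_p$ to
$L^p(\Omega)$. We put $\|v\|_V^2:=\|v\|^2+\|\nabla v\|^2$ and
$\|v\|_W^2:=\|v\|^2+\|\Delta v\|^2$, and we give $D$ the graph norm. By elliptic
regularity, $\|\cdot\|_W$ is equivalent to the $H^2$ norm. Hence
$W\subset C^0(\overline\Omega)\cap W^{1,6}(\Omega)$, and Agmon's inequality
\cite[Ch.~II]{Te} reads
\begin{equation}\label{agmon}
\|v\|_\infty^2\le C\,\|v\|_V\,\|v\|_W\quad\text{for all }v\in W.
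\end{equation}
We also use a standard fact on superposition operators.
\begin{enumerate}
\item[{\bf(S)}] If $I$ is a compact metric space, $E_1,E_2$ are Banach spaces and
$G\in C^1(E_1;E_2)$, then $v\mapsto G\circ v$ is of class $C^1$ from $C^0(I;E_1)$
into $C^0(I;E_2)$, with derivative $w\mapsto G'(v)w$.
\end{enumerate}
This follows from the mean value theorem: since $v(I)$ is compact,
$G'(v(i)+e)\to G'(v(i))$ as $e\to0$, uniformly in $i\in I$.

\section{Assumptions and preliminary bounds for the state system}

The following hypotheses are in force from now on.
\begin{enumerate}
\item[{\bf(H1)}] $\beta_Q,\beta_\Omega,\beta_u\ge0$, $\vp_Q\in L^2(Q)$,
$\vp_\Omega\in H$, and $u_{\min}\le u_{\max}$ belong to $L^\infty(Q)$.
\item[{\bf(H2)}] $\vp_0\in W$ and $\s_0\in V$.
\item[{\bf(H3)}] $F\in C^4(\RR)$, $P\in C^1(\RR)$, and there is $\alpha>0$ such
that, for all $s\in\RR$,
\[
P(s)\ge0,\quad F(s)\ge\alpha^{-1}|s|-\alpha,\quad F''(s)\ge-\alpha,\quad
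P(s)+|F''(s)|\le\alpha(1+s^4).
\]
\end{enumerate}

\begin{remark}
The hypotheses of \cite{CGRS} imply ours. There, $P\in C^{1,1}_{\rm loc}(\RR)$ is
nonnegative and $P'$ grows at most cubically. The potential $F\in C^4(\RR)$ has
the same lower bound as above, and $F''$ is, up to a bounded function, comparable
to $1+|s|^{m-2}$ with $2\le m<6$. Finally, $\vp_0\in H^3(\Omega)$. The condition
$\dn\vp_0=0$ is tacit in \cite{CGRS}: it is forced by the solution class
$\vp\in H^1(0,T;V)\cap L^\infty(0,T;W)$ used there, and it is written out in
\cite{CRW}.
\end{remark}

Consider the Hilbert spaces $\cH:=H\times H$, $\cV:=W\times V$ and
$\cD:=D\times W$. The self-adjoint operator in $\cH$ associated with the inner
product of $\cV$ is
\[
\cA(\vp,\s):=(\Delta^2\vp+\vp,\,-\Delta\s+\s),\quad\text{with domain }\cD.
\]
It has compact inverse and extends to an operator from $\cV$ into $\cV'$. We
write $\langle\cdot,\cdot\rangle$ for the pairing between $\cV'$ and $\cV$, and set
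\[
\cW:=H^1(0,T;\cV')\cap L^2(0,T;\cV),\qquad
\cX:=H^1(0,T;\cH)\cap L^2(0,T;\cD).
\]
We need three facts from linear theory. For (L1) and (L2), see
\cite[Chs.~1 and~3]{LM}, \cite[Thm.~10.9]{Br} and \cite{Si}.
\begin{enumerate}
\item[{\bf(L1)}] The embeddings $\cW\subset C^0([0,T];\cH)$ and
$\cX\subset C^0([0,T];\cV)$ are continuous, and $\cX\subset L^2(0,T;\cV)$ is
compact. In the sense of absolutely continuous functions,
$\ddt(w,z)_\cH=\langle w_t,z\rangle+\langle z_t,w\rangle$ for $w,z\in\cW$, and
$\ddt\|w\|_\cV^2=2(w_t,\cA w)_\cH$ for $w\in\cX$.
\item[{\bf(L2)}] (Lions' theorem.) Let $a(t;\cdot,\cdot)$ be uniformly bounded
bilinear forms on $\cV$, measurable in $t$, with
$a(t;w,w)\ge\gamma\|w\|_\cV^2-c\|w\|_\cH^2$ for some $\gamma,c>0$. For
$g\in L^2(0,T;\cV')$ and $w_0\in\cH$, exactly one $w\in\cW$ satisfies $w(0)=w_0$
and $\langle w_t,z\rangle+a(t;w,z)=\langle g,z\rangle$ for all $z\in\cV$ and
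a.e.\ $t$.
\item[{\bf(L3)}] If $w\in\cW$, $w(0)\in\cV$ and $g:=w_t+\cA w\in L^2(0,T;\cH)$,
then $w\in\cX$ and $\|w\|_\cX\le C(\|w(0)\|_\cV+\|g\|_{L^2(0,T;\cH)})$.
\end{enumerate}
To see (L3), expand in eigenvectors of $\cA$. Then square each equation
$w_k'+\lambda_kw_k=g_k$, integrate in time, and sum over $k$.

For $y=(\vp,\s)\in W\times H$ we now define
\[
R(y):=P(\vp)\bigl(\s+\Delta\vp-F'(\vp)\bigr),\qquad
N(y):=y+\bigl(\Delta F'(\vp)+R(y),\,-R(y)\bigr).
\]

\begin{lemma}\label{smooth}
The map $\vp\mapsto F'(\vp)$ belongs to $C^1(W;W)$. The map $N$ belongs to
$C^1(W\times H;\cH)$ and is bounded on bounded sets.
\end{lemma}

\begin{proof}
For $\vp\in W$, the chain rule gives $F'(\vp)\in H^2(\Omega)$,
$\dn F'(\vp)=F''(\vp)\dn\vp=0$, and
\[
\Delta F'(\vp)=F''(\vp)\Delta\vp+F'''(\vp)|\nabla\vp|^2.
\]
Thus $F'(\vp)$, $\Delta F'(\vp)$ and $R(y)$ are sums of products $g(\vp)\,b$,
where $g\in C^1(\RR)$ and $b$ is one of $1$, $\s$, $\Delta\vp$, $|\nabla\vp|^2$.
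By (S), the factor $g(\vp)$ is a $C^1$ map from $W$ into $C^0(\overline\Omega)$.
The factor $b$ is a constant, a bounded linear map or a bounded quadratic map
from $W\times H$ into $H$, because $W\subset W^{1,4}(\Omega)$. Both factors are
bounded on bounded sets, and the product rule finishes the proof.
\end{proof}

By a \emph{strong solution} of the state system we mean a triple $(\vp,\mu,\s)$ in
\[
\cZ:=\bigl\{(\vp,\mu,\s):\ (\vp,\s)\in\cX,\ \ \mu\in C^0([0,T];H)\cap L^2(0,T;W)\bigr\}
\]
that satisfies \eqref{ss1}--\eqref{ss5} almost everywhere. If $y=(\vp,\s)\in\cX$,
then $F'(\vp)\in C^0([0,T];W)$, so that $(\vp,-\Delta\vp+F'(\vp),\s)\in\cZ$.
Strong solutions therefore correspond exactly to the solutions $y\in\cX$ of
\begin{equation}\label{abs}
y_t+\cA y=N(y)+(0,u),\qquad y(0)=y_0:=(\vp_0,\s_0).
\end{equation}
In the next two lemmas, the data $(y_0,u)$ vary in $\cV\times L^2(Q)$.

\begin{lemma}\label{bound}
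For every $M>0$ there is $C_M>0$ such that each solution $y\in\cX$ of
\eqref{abs} with $\|y_0\|_\cV+\|u\|_{L^2(Q)}\le M$ satisfies $\|y\|_\cX\le C_M$.
\end{lemma}

\begin{proof}
Let $(\vp,\mu,\s)$ be the corresponding strong solution and
$R:=P(\vp)(\s-\mu)$. The letter $C$ stands for constants that depend only on
$M$, $\Omega$, $T$, $F$ and $P$. Since $\vp\in H^1(0,T;H)\cap L^\infty(Q)$, the
chain rule in time applies to $F(\vp)$ and $F'(\vp)$.

\step{First estimate}
The energy $E:=\frac12\|\nabla\vp\|^2+\int_\Omega(F(\vp)+\alpha)\dx+\frac12\|\s\|^2$
satisfies $E(0)\le C$ and $E'=(\vp_t,\mu)+(\s_t,\s)$. Inserting \eqref{ss1} and
\eqref{ss3}, we get
\[
E'+\|\nabla\mu\|^2+\|\nabla\s\|^2+\int_\Omega P(\vp)(\s-\mu)^2\dx
=(u,\s)\le\tfrac12\|u\|^2+E.
\]
As $F(\vp)+\alpha\ge\alpha^{-1}|\vp|$, Gronwall's lemma and Poincar\'e's
inequality give
\begin{equation}\label{est1}
\|\vp\|_{L^\infty(0,T;V)}+\|\s\|_{L^\infty(0,T;H)}+\|\nabla\mu\|_{L^2(Q)}\le C.
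\end{equation}

\step{Second estimate}
Testing \eqref{ss2} with $-\Delta\vp$, and using $F''\ge-\alpha$ and
\eqref{est1}, we find
\[
\|\Delta\vp\|^2\le-(\mu,\Delta\vp)+C=(\nabla\mu,\nabla\vp)+C.
\]
The two forms of the right-hand side yield, for a.e.\ $t$,
\begin{equation}\label{est2}
\|\vp\|_W\le C(1+\|\mu\|),\qquad \|\vp\|_W^2\le C(1+\|\nabla\mu\|).
\end{equation}
By the second of these bounds and \eqref{agmon},
\begin{equation}\label{est3}
\|\vp\|_\infty^8\le C\,\|\vp\|_V^4\,\|\vp\|_W^4\le C(1+\|\nabla\mu\|^2).
\end{equation}

\step{Third estimate}
For $v\in W$ we have $(\mu,v)=-(\vp,\Delta v)+(F'(\vp),v)$. Hence
$\mu\in H^1(0,T;W')$, and $\mu_t$ acts on $v$ as $(\vp_t,-\Delta v+F''(\vp)v)$.
Since $\mu\in L^2(0,T;W)$, (L1) allows us to take $v=\mu$. With
$-\Delta\mu=R-\vp_t$, this gives
\[
\frac12\ddt\|\mu\|^2=(\vp_t,R+F''(\vp)\mu)-\|\vp_t\|^2
\le\frac14\|R+F''(\vp)\mu\|^2.
\]
By (H3), $|R+F''(\vp)\mu|\le\alpha(1+\vp^4)(|\s|+|\mu|)$. Thus \eqref{est1} and
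\eqref{est3} imply
\[
\ddt\|\mu\|^2\le C(1+\|\nabla\mu\|^2)(1+\|\mu\|^2).
\]
The factor $1+\|\nabla\mu\|^2$ is bounded in $L^1(0,T)$ by \eqref{est1}, and
$\|\mu(0)\|\le C$. Gronwall's lemma therefore bounds $\mu$ in $L^\infty(0,T;H)$.

\step{Conclusion of the proof}
By \eqref{est1} and \eqref{est2}, $y$ is bounded in $L^\infty(0,T;W\times H)$.
By Lemma~\ref{smooth}, $N(y)$ is then bounded in $L^\infty(0,T;\cH)$, and (L3)
gives the assertion.
\end{proof}

\begin{lemma}\label{closed}
Let $y_n\in\cX$ solve \eqref{abs} for data $(y_{0,n},u_n)$ that converge weakly
to $(y_0,u)$ in $\cV\times L^2(Q)$. Then a subsequence of $(y_n)$ converges
weakly in $\cX$ to a solution for the data $(y_0,u)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{bound} and (L1), a subsequence converges to some $y$ weakly in
$\cX$, with $y_n(t)\to y(t)$ in $\cV$ for a.e.\ $t$, and it is bounded in
$C^0([0,T];\cV)$. Lemma~\ref{smooth} and dominated convergence give
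$N(y_n)\to N(y)$ in $L^2(0,T;\cH)$. All other terms in \eqref{abs} are linear and
continuous, so they pass to the weak limit.
\end{proof}

\section{Existence and differentiability of the control-to-state operator}

For $K\in C^0([0,T];\mathcal L(\cV,\cH))$, put
\[
a_K(t;w,z):=(w,z)_\cV-(K(t)w,z)_\cH,\qquad
L_Kw:=\bigl(w(0),\,w_t+\cA w-Kw\bigr).
\]

\begin{lemma}\label{linear}
The form $a_K$ and its transpose satisfy the hypotheses of {\rm(L2)}. The
operator $L_K$ is injective on $\cW$, and it is an isomorphism from $\cX$ onto
$\cV\times L^2(0,T;\cH)$.
\end{lemma}

\begin{proof}
With $k:=\max_t\|K(t)\|_{\mathcal L(\cV,\cH)}$, Young's inequality gives
$a_K(t;w,w)\ge\frac12\|w\|_\cV^2-\frac{k^2}2\|w\|_\cH^2$. So (L2) applies to both
forms. In particular, for $(w_0,g)\in\cV\times L^2(0,T;\cH)$, exactly one
$w\in\cW$ solves $L_Kw=(w_0,g)$. Since $w_t+\cA w=Kw+g\in L^2(0,T;\cH)$, (L3)
shows that $w\in\cX$. Thus $L_K$ is a bounded bijection between Banach spaces.
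\end{proof}

Let $(\bphi,\bmu,\bs)$ be a strong solution, $\by:=(\bphi,\bs)$, and
$h\in L^2(Q)$. The \emph{linearized system} is
\begin{align}
\label{ls1}&\xi_t-\Delta\eta=\ell,\qquad\rho_t-\Delta\rho=-\ell+h\quad\text{in }Q,\\
\label{ls2}&\eta=-\Delta\xi+F''(\bphi)\xi,\qquad
\ell=P'(\bphi)(\bs-\bmu)\xi+P(\bphi)(\rho-\eta),\\
\label{ls3}&\dn\xi=\dn\eta=\dn\rho=0\quad\text{on }\Sigma,\qquad
\xi(0)=\rho(0)=0\quad\text{in }\Omega.
\end{align}
For $w=(\xi,\rho)\in\cV$, with $\eta$ and $\ell$ given by \eqref{ls2},
Lemma~\ref{smooth} yields $F''(\bphi)\xi\in W$ and
\[
N'(\by)w=w+\bigl(\Delta(F''(\bphi)\xi)+\ell,\,-\ell\bigr).
\]
Write $\overline K(t):=N'(\by(t))$, which is continuous in $t$, and
$\overline a:=a_{\overline K}$. For $z=(p,r)\in\cV$, Green's formula gives
\begin{equation}\label{form}
\overline a(t;w,z)=-(\eta,\Delta p)+(\nabla\rho,\nabla r)+(\ell,r-p).
\end{equation}
Hence the weak formulation of \eqref{ls1}--\eqref{ls3}, for $w\in\cW$, is
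$L_{\overline K}w=(0,(0,h))$. By Lemma~\ref{linear} it has a unique solution, and
this solution lies in $\cX$. Then $(\xi,\eta,\rho)\in\cZ$, and
\eqref{ls1}--\eqref{ls3} hold almost everywhere. The class $\cW$ contains the one
considered in \cite[Thm.~3.1]{CGRS}.

We come to the main theorem.

\begin{theorem}\label{main}
Assume {\rm(H2)} and {\rm(H3)}. For every $u\in L^2(Q)$, the system
\eqref{ss1}--\eqref{ss5} has a unique strong solution $\cS(u)$. The operator
$\cS:L^2(Q)\to\cZ$ is continuously Fr\'echet differentiable. If
$\cS(\bu)=(\bphi,\bmu,\bs)$ and $h\in L^2(Q)$, then $D\cS(\bu)h$ is the unique
solution $(\xi,\eta,\rho)$ of \eqref{ls1}--\eqref{ls3}.
\end{theorem}

\begin{proof}
By Lemma~\ref{smooth}, (S) and (L1), the map
\[
\Phi:\cX\to\cV\times L^2(0,T;\cH),\qquad
\Phi(y):=\bigl(y(0),\,y_t+\cA y-N(y)\bigr),
\]
is of class $C^1$, with $D\Phi(y)=L_{N'(y)}$. Problem \eqref{abs} reads
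$\Phi(y)=(y_0,(0,u))$.

\step{First step}
For $y_1,y_2\in\cX$ we have
\[
\Phi(y_1)-\Phi(y_2)=L_K(y_1-y_2),\qquad
K(t):=\int_0^1N'\bigl(sy_1(t)+(1-s)y_2(t)\bigr)\,{\rm d}s,
\]
and $K$ is continuous in $t$. By Lemma~\ref{linear}, $\Phi$ is injective and each
$D\Phi(y)$ is an isomorphism. The inverse function theorem shows that $\Phi$ is a
$C^1$ diffeomorphism of $\cX$ onto an open set.

\step{Second step}
Consider the set of all $(y_0,u)\in\cV\times L^2(Q)$ for which \eqref{abs} has a
solution in $\cX$. It is open by the first step and closed by
Lemma~\ref{closed}. It is not empty, because $\vp\equiv0$,
$\mu\equiv\s\equiv F'(0)$ solves \eqref{ss1}--\eqref{ss4} with $u=0$. It is
therefore the whole space.

\step{Conclusion of the proof}
The map $u\mapsto y=\Phi^{-1}(y_0,(0,u))$ is thus defined and of class $C^1$ on
$L^2(Q)$. Its derivative at $\bu$ sends $h$ to
$(\xi,\rho)=L_{\overline K}^{-1}(0,(0,h))$. By Lemma~\ref{smooth} and (S), the map
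$y\mapsto(\vp,-\Delta\vp+F'(\vp),\s)$ is of class $C^1$ from $\cX$ into $\cZ$, and
its derivative at $\by$ sends $(\xi,\rho)$ to $(\xi,\eta,\rho)$. The operator
$\cS$ is the composition of these two maps.
\end{proof}

\begin{remark}
The strong solutions of \cite{CGRS} belong to $\cZ$, so the operator studied
there is a restriction of $\cS$. Moreover, $\cZ$ embeds continuously into the
target space
\begin{align*}
&\bigl(H^1(0,T;W')\cap L^\infty(0,T;H)\cap L^2(0,T;W)\bigr)\times L^2(Q)\\
&\qquad\times\bigl(H^1(0,T;H)\cap L^2(0,T;H^2(\Omega))\bigr)
\end{align*}
of \cite[Thm.~3.2]{CGRS}. That theorem is therefore contained in
Theorem~\ref{main}.
\end{remark}

\begin{remark}
If $\vp_0\in W\cap H^3(\Omega)$, the additional regularity of the state asserted
in \cite{CGRS} also follows, although we do not need it. We already know that
$\vp\in L^\infty(Q)\cap L^2(0,T;H^3(\Omega))$,
$\nabla\vp\in L^\infty(0,T;L^6(\Omega))$ and $\s-\mu\in L^2(0,T;V)$. By H\"older's
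inequality, the first component $g$ of $N(y)$ then lies in $L^2(0,T;V)$. The
operator $B:=(1-\Delta)^{1/2}$ maps $V$ onto $H$ and $W\cap H^3(\Omega)$ onto $W$.
Applying (L3) to the problem $\psi_t+\Delta^2\psi+\psi=Bg$, $\psi(0)=B\vp_0$,
whose solution is $\psi=B\vp$, we obtain
$\vp\in H^1(0,T;V)\cap C^0([0,T];H^3(\Omega))$, and hence $\mu\in C^0([0,T];V)$.
\end{remark}

\section{Application to the control problem}

\paragraph{Optimal controls.}
The closedness lemma has a second consequence.

\begin{theorem}\label{exist}
Under {\rm(H1)--(H3)}, problem {\bf(CP)} admits an optimal control.
\end{theorem}

\begin{proof}
The set $\uad$ is nonempty, bounded, closed and convex in $L^2(Q)$. So there is a
minimizing sequence that converges weakly to some $\bu\in\uad$. By
Lemma~\ref{closed}, a subsequence of the associated solutions of \eqref{abs}
converges weakly in $\cX$ to the solution for $\bu$. The functional $\cJ$ is
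convex and continuous on $\cX\times L^2(Q)$, hence weakly lower semicontinuous.
Thus $\bu$ is optimal.
\end{proof}

\paragraph{Adjoint state and necessary conditions.}
Let $\bu\in L^2(Q)$ and $(\bphi,\bmu,\bs)=\cS(\bu)$. The \emph{adjoint system} is
\begin{align}
\label{ad1}&-p_t+\Delta q-F''(\bphi)q+P'(\bphi)(\bs-\bmu)(r-p)
=\beta_Q(\bphi-\vp_Q)\quad\text{in }Q,\\
\label{ad2}&q=\Delta p+P(\bphi)(r-p)\quad\text{in }Q,\\
\label{ad3}&-r_t-\Delta r+P(\bphi)(r-p)=0\quad\text{in }Q,\\
\label{ad4}&\dn p=\dn q=\dn r=0\quad\text{on }\Sigma,\\
\label{ad5}&p(T)=\beta_\Omega(\bphi(T)-\vp_\Omega),\quad r(T)=0\quad\text{in }\Omega.
\end{align}
As in \cite{CGRS}, equation \eqref{ad1} and the condition $\dn q=0$ are
understood in $W'$, with $\Delta q$ acting on $\xi\in W$ as $(q,\Delta\xi)$.

\begin{theorem}\label{adjoint}
Under {\rm(H1)--(H3)}, the system \eqref{ad1}--\eqref{ad5} has exactly one
solution with
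\begin{align*}
&p\in H^1(0,T;W')\cap C^0([0,T];H)\cap L^2(0,T;W),\qquad q\in L^2(Q),\\
&r\in H^1(0,T;H)\cap C^0([0,T];V)\cap L^2(0,T;W).
\end{align*}
\end{theorem}

\begin{proof}
Define $q$ by \eqref{ad2} and substitute \eqref{ls2} in \eqref{form}. This gives
\begin{align*}
\overline a(t;w,z)={}&\bigl(q,\Delta\xi-F''(\bphi)\xi\bigr)
+\bigl(P'(\bphi)(\bs-\bmu)(r-p),\xi\bigr)\\
&+(\nabla r,\nabla\rho)+\bigl(P(\bphi)(r-p),\rho\bigr).
\end{align*}
Taking $\rho=0$ and $\xi=0$ in turn, we see that the weak form of
\eqref{ad1}--\eqref{ad4}, for $z=(p,r)\in\cW$, is
\begin{equation}\label{adw}
-\langle z_t,w\rangle+\overline a(t;w,z)=\beta_Q(\bphi-\vp_Q,\xi)
\quad\text{for all }w=(\xi,\rho)\in\cV\text{ and a.e. }t.
\end{equation}
By Lemma~\ref{linear} and (L2), with time reversed, \eqref{adw} has a unique
solution $z\in\cW$ that satisfies \eqref{ad5}. This gives the stated regularity
of $p$ and $q$. Since $P(\bphi)(r-p)\in L^2(Q)$ and $r(T)=0$, that of $r$ follows
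from (L3), applied to $t\mapsto(0,r(T-t))$.
\end{proof}

\begin{theorem}\label{opt}
Assume {\rm(H1)--(H3)}. If $\bu\in\uad$ is optimal for {\bf(CP)} and $(p,q,r)$ is
its adjoint state, then
\begin{equation}\label{vi}
\int_0^T\!\!\int_\Omega(r+\beta_u\bu)(v-\bu)\dx\dt\ge0\quad\text{for all }v\in\uad.
\end{equation}
\end{theorem}

\begin{proof}
Let $h\in L^2(Q)$, $(\xi,\eta,\rho):=D\cS(\bu)h$, $w:=(\xi,\rho)$ and $z:=(p,r)$.
The linearized system gives $\langle w_t,z\rangle+\overline a(t;w,z)=(h,r)$. We
subtract \eqref{adw}, tested with $w(t)$, and obtain from (L1) that
\[
\ddt(w,z)_\cH=(h,r)-\beta_Q(\bphi-\vp_Q,\xi).
\]
Integration, with $w(0)=0$ and \eqref{ad5}, yields
\[
\beta_Q\int_0^T(\bphi-\vp_Q,\xi)\dt
+\beta_\Omega\bigl(\bphi(T)-\vp_\Omega,\xi(T)\bigr)=\int_0^T(r,h)\dt.
\]
By Theorem~\ref{main} and the chain rule, the reduced cost
$u\mapsto\cJ(\cS_1(u),u)$, where $\cS_1$ is the first component of $\cS$,
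therefore has the gradient $r+\beta_u\bu$ at $\bu$. Since $\uad$ is convex and
$\bu$ is a minimizer, \eqref{vi} follows.
\end{proof}

\begin{remark}
Theorems~\ref{exist}--\ref{opt} contain Theorems~4.1--4.3 of \cite{CGRS}. For
$\beta_u>0$, inequality \eqref{vi} is equivalent to the pointwise formula
$\bu=\max\{u_{\min},\min\{-r/\beta_u,u_{\max}\}\}$ a.e.\ in $Q$.
\end{remark}

\end{document}
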